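\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newcommand{\runin}[1]{\medskip\noindent{\scshape #1}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\bar\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\cur}{\mathrm{cur}}
\newcommand{\llog}{\mathrm{l,ll}}
\newcommand{\Zc}{\mathrm{Z}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cha}{\widehat{CH}}
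\DeclareMathOperator{\amap}{a}

\begin{document}

\title{The cohomology of pre-log and pre-log-log forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Dolbeault lemma for the pre-log, pre-log-log and mixed forms of Burgos Gil, Kramer and K\"uhn, with an optimal bound on the growth of the primitive. This determines the cohomology of these complexes, which was left open when they were introduced. It follows that their Deligne complexes compute Deligne--Beilinson cohomology and satisfy weak purity. For a generically projective arithmetic variety, we deduce that the pre-log-log arithmetic Chow groups embed in the covariant arithmetic Chow groups. The image consists exactly of the classes whose curvature has log-log growth.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note computes the cohomology of the complexes of singular differential forms on which the arithmetic intersection theory of non-compact Shimura varieties is built.

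Let $X$ be a complex projective manifold and $D$ a normal crossing divisor. Mumford \cite{Mum} proved that the Chern forms of automorphic vector bundles are bounded for a Poincar\'e metric along the boundary of a toroidal compactification. The corresponding secondary forms are only bounded by powers of $\log\log(1/|z|)$, where $z$ is a local equation of a boundary component. To accommodate them, Burgos Gil, Kramer and K\"uhn \cite[\S7]{BKK} introduced the \emph{pre-log-log forms}. These are the smooth forms $\omega$ on $X\setminus D$ such that
\[
\omega,\qquad \partial\omega,\qquad \db\omega,\qquad \partial\db\omega
\]
all have this growth. Nothing is required of any other derivative. \emph{Pre-log forms} are defined in the same way with logarithmic growth. \emph{Mixed forms} have logarithmic growth along one divisor $D_1$ and log-log growth along another divisor $D_2$.

One expects pre-log-log forms to compute the cohomology of $X$, and pre-log forms that of $X\setminus D$. By passing to currents one sees that the cohomology of $X$ is a direct summand of the cohomology of pre-log-log forms. The cohomology itself was left undetermined in \cite{BKK} and, to my knowledge, has remained so. Consequently it was not known how large the pre-log-log arithmetic Chow groups are, nor whether a class in them is determined by its cycle and its Green current.

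The earlier results concern other complexes. A Dolbeault lemma with logarithmic growth goes back to Harris and Phong \cite{HP}. Burgos Gil \cite{Blog} treated the algebra generated over the smooth forms by $\log|z|$, $dz/z$ and $d\bar z/\bar z$. The closest result is in \cite[\S2]{BKK2}, where the expected answer is obtained for the smaller complexes of \emph{log} and \emph{log-log} forms. There, bounds are imposed on all partial derivatives of all orders.

Our main result (theorem \ref{thm:main}) is that these extra bounds are unnecessary. On any complex manifold, the mixed forms of type $(p,*)$ are a resolution of $\Omega^p_X(\log D_1)$. More precisely, solving the $\db$-equation raises the exponent in the growth condition by at most one, and this cannot be improved.

Two difficulties have to be overcome. A solution $u$ of $\db u=\omega$ must come with a bound on $\partial u$, although we control only the combination $\partial\omega$ of the holomorphic derivatives of $\omega$. We obtain it by using Cauchy kernels that are invariant under a product of additive and multiplicative groups, so that the homotopy operators anticommute with $\partial$. Moreover, a Cauchy integral in one variable cannot be differentiated with respect to the others, so the solution need not be smooth even away from the divisor. We therefore solve the equation with continuous coefficients, and then smooth the solution without changing $\db u$.

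The second group of results concerns arithmetic Chow groups. The Deligne complex of \cite[\S7]{BKK} computes Deligne--Beilinson cohomology with arbitrary supports, and hence satisfies weak purity (theorem \ref{thm:purity}). The Gillet--Soul\'e groups and the log-log groups embed in the pre-log-log groups, with explicit cokernels (theorem \ref{thm:chow}). For generically projective varieties, the pre-log-log groups are the subgroups of the covariant arithmetic Chow groups defined by a growth condition on the curvature alone (theorem \ref{thm:embed}). This gives direct images for semistable morphisms (corollary \ref{cor:push}).

\section{Complexes of forms with growth conditions}

In this section $X$ is a complex manifold of dimension $n$, and $D_1,D_2$ are divisors without common components such that $D=D_1\cup D_2$ has normal crossings. Either of them may be empty.

\subsection{Mixed forms}
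\

\runin{Growth conditions.} A coordinate polydisc $V=\{|z_j|<\rho_j\}$, with all $\rho_j<e^{-e}$, is \emph{adapted} if there is a partition $\{1,\dots,n\}=I_0\sqcup I_1\sqcup I_2$ such that $D_a\cap V$ has equation $\prod_{j\in I_a}z_j=0$ for $a=1,2$. Put $L_j=\log(1/|z_j|)$. We define forms $\theta_j,\eta_j$ and weights $w_j\ge1$ by the table
\[
\begin{array}{c|ccc}
 & \theta_j & \eta_j & w_j\\ \hline
j\in I_0 & dz_j & dz_j & 1\\
j\in I_1 & dz_j/z_j & dz_j/z_j & L_j\\
j\in I_2 & dz_j/(z_jL_j) & dz_j & \log L_j
\end{array}
\]
and we put $w=\prod_j w_j$. The forms $\theta_j$ will measure growth, and the forms $\eta_j$ will be used to define integral operators.

For a form $\omega$ on $V\setminus D$, let $|\omega|_\theta$ be the largest modulus of its coefficients in the basis $\theta_I\wedge\bar\theta_J$. Observe that
\begin{equation}\label{eq:dw}
dw_j=-\tfrac12(\theta_j+\bar\theta_j)\qquad\text{for } j\in I_1\cup I_2 .
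\end{equation}

\begin{definition}\label{def:mixed}
Let $N\ge0$ be an integer. A form $\omega$ defined off $D$ has \emph{order $N$} at $x\in X$ if $|\omega|_\theta=O(w^N)$ on an adapted polydisc centred at $x$. A smooth form $\omega$ on $X\setminus D$ is \emph{mixed} if $\omega$, $\partial\omega$, $\db\omega$ and $\partial\db\omega$ have finite order at every point of $X$. We denote by $\mathscr P^*$ the sheaf on $X$ of mixed forms.
\end{definition}

If $D_2=\emptyset$, the mixed forms are the pre-log forms of \cite[\S7]{BKK}. If $D_1=\emptyset$, they are the pre-log-log forms, and a smooth form on $X\setminus D$ of finite order everywhere is said to have \emph{log-log growth}. When both divisors are present, we understand mixed growth as the product estimate above, as in \cite{BKK2}.

The definition is independent of the coordinates. The sheaf $\mathscr P^*$ is bigraded and stable under $\partial$, $\db$ and conjugation. It is a module over the smooth forms, and therefore fine. Mixed forms pull back to mixed forms under a holomorphic map $f:X'\to X$ with $f^{-1}(D_1)\subset D_1'$ and $f^{-1}(D)\subset D'$. Indeed, $f$ takes each equation of a branch of $D$ to a unit times a monomial.

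\runin{Continuous coefficients.} Fix an adapted polydisc $V$ and a tuple of non-negative integers $\bN=(N_1,\dots,N_n)$. Let $\mathcal G_{\bN}(V)$ be the space of continuous forms $\omega$ on $V\setminus D$ with
\[
|\omega|_\theta=O\Bigl(\prod_j w_j^{N_j}\Bigr).
\]
Let $\mathcal P_{\bN}(V)$ be the space of forms $\omega$ such that $\omega$, $\partial\omega$, $\db\omega$ and $\partial\db\omega$ lie in $\mathcal G_{\bN}(V)$. Here derivatives are taken in the sense of currents on $V\setminus D$. Both spaces are stable under the product with forms that are smooth near $\overline V$.

\subsection{Homotopy operators}
\

\runin{Estimates in one variable.} Write $L(s)=\log(1/s)$ and $\ell(s)=\log L(s)$, and let $dA$ be the Lebesgue measure on $\C$. Estimates of the following kind are also used in \cite[\S2]{BKK2}.

\begin{lemma}\label{lem:est}
Let $0<\rho<e^{-e}$ and $N\ge0$, and let $(\phi,\psi)$ be one of the four pairs
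\[
(1,\ 1),\qquad
\Bigl(\frac{L^N}{s},\ L^{N+1}\Bigr),\qquad
\Bigl(\frac{\ell^N}{sL},\ \ell^{N+1}\Bigr),\qquad
\Bigl(\frac{\ell^N}{s^2L^2},\ \frac{\ell^N}{sL}\Bigr)
\]
of functions of $s\in(0,\rho)$. Then $\phi(|\zeta|)$ is integrable on $\{|\zeta|<\rho\}$, and
\[
\int_{|\zeta|<\rho}\frac{\phi(|\zeta|)}{|z-\zeta|}\,dA(\zeta)=O\bigl(\psi(|z|)\bigr),
\qquad 0<|z|<\rho .
\]
\end{lemma}

\begin{proof}
Put $r=|z|$, and divide the domain of integration by the circles $|\zeta|=r/2$ and $|\zeta|=2r$. In the middle region $\phi(|\zeta|)=O(\phi(r))$. Hence the integral is at most a constant times
\[
\frac1r\int_0^r\phi(s)s\,ds\;+\;r\phi(r)\;+\;\int_r^\rho\phi(s)\,ds .
\]
The middle term is $O(\psi(r))$ in every case, and the first pair is immediate.

For the second pair, the first term is $\int_0^1(L(r)+L(t))^N\,dt=O(L(r)^N)$, and the last term is at most $L(r)^{N+1}$.

For the third pair, the first term is bounded because $\ell^N/L$ is bounded, and the last term is at most $\ell(r)^{N+1}$.

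For the fourth pair, the substitution $L(s)=yL(r)$ gives
\[
\int_0^r\frac{\ell^N}{sL^2}\,ds
=\frac1{L(r)}\int_1^\infty\frac{(\ell(r)+\log y)^N}{y^2}\,dy
=O\Bigl(\frac{\ell(r)^N}{L(r)}\Bigr).
\]
Since $L>2$, we also have $-\frac{d}{ds}\frac1{sL}=\frac{L-1}{s^2L^2}\ge\frac1{s^2L^2}$. So the last term is at most $\ell(r)^N/(rL(r))$.

The bounds on the first term also prove integrability.
\end{proof}

\runin{Invariant Cauchy operators.} We regard $V\setminus D$ as an open subset of the group $\prod_jG_j$, where $G_j=\C^*$ for $j\in I_1$ and $G_j=\C$ otherwise. The forms $\eta_j$ are closed and invariant. Let $Z_j$ be the dual vector fields. If operators on functions act on a form through its coefficients in the basis $\eta_I\wedge\bar\eta_J$, then
\begin{equation}\label{eq:d}
\partial=\sum_i\eta_i\wedge Z_i,\qquad \db=\sum_i\bar\eta_i\wedge\bar Z_i .
\end{equation}

We define an operator $C_j$, acting in the variable $z_j$ only, by
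\[
(C_jf)(z_j)=
\begin{cases}
\displaystyle\frac1\pi\int\frac{f(\zeta)}{z_j-\zeta}\,dA(\zeta), & j\notin I_1,\\[3mm]
\displaystyle\frac1\pi\int\frac{f(\zeta)}{\bar\zeta\,(z_j-\zeta)}\,dA(\zeta)
=\frac1\pi\int\frac{f(\zeta)}{z_j/\zeta-1}\,\frac{dA(\zeta)}{|\zeta|^2}, & j\in I_1 .
\end{cases}
\]
In both cases $C_j$ is the convolution on $G_j$ with a locally integrable fundamental solution of $\bar Z_j$. Let $\iota_j$ be the contraction with $\bar Z_j$, and put
\[
K_j=C_j\circ\iota_j .
\]
This operator has bidegree $(0,-1)$. We denote by $e_j$ the $j$-th unit vector of $\mathbb Z^n$.

\begin{proposition}\label{prop:K}
Let $\omega\in\mathcal G_{\bN}(V)$ vanish for $|z_j|\ge\rho'$, for some $\rho'<\rho_j$.
\begin{enumerate}
\item[(i)] $K_j\omega\in\mathcal G_{\bN+e_j}(V)$.
\item[(ii)] If $\partial\omega\in\mathcal G_{\bN}(V)$, then $\partial K_j\omega=-K_j\partial\omega$.
\item[(iii)] If $\db\omega\in\mathcal G_{\bN}(V)$, then $\db K_j\omega=\omega-K_j\db\omega$.
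\item[(iv)] If $\omega\in\mathcal P_{\bN}(V)$, then $K_j\omega\in\mathcal P_{\bN+e_j}(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a term $f\,\eta_I\wedge\bar\eta_J$ of $\omega$ with $j\in J$. The integrand of $C_jf$ is bounded by $c\,\phi(|\zeta|)/|z_j-\zeta|$. Here $c$ is the product of the bounds in the other variables. The function $\phi$ comes from the first, second, third or fourth pair of lemma \ref{lem:est}, according as $j$ lies in $I_0$, $I_1$, $I_2\setminus I$ or $I_2\cap I$. In each case the lemma gives the bound required in (i) for the coefficient of $\eta_I\wedge\bar\eta_{J\setminus\{j\}}$.

It remains to prove continuity and the identities. Assume first that $j\in I_0$, or that $\omega$ vanishes for $|z_j|$ small. Then $\omega$ has compact support in the variable $z_j\in G_j$, uniformly in the other variables, and $K_j\omega$ is continuous. On distributions with such supports, $C_j$ commutes with all the $Z_i$ and $\bar Z_i$, and $C_j\bar Z_j$ is the identity. The contraction $\iota_j$ anticommutes with the exterior product by $\eta_i$. Its anticommutator with the exterior product by $\bar\eta_i$ is $\delta_{ij}$. So (ii) and (iii) follow from \eqref{eq:d}.

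In general, choose a smooth function $\chi$ on $\R$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Put $\omega_m=\chi(w_j-m)\,\omega$. The previous case applies to $\omega_m$. The form $\omega-\omega_m$ is supported in $\{|z_j|\le\varepsilon_m\}$, with $\varepsilon_m\to0$. It satisfies the estimate defining $\mathcal G_{\bN}(V)$ with a constant independent of $m$. By \eqref{eq:dw}, the same is true of $\partial(\omega-\omega_m)$ in (ii) and of $\db(\omega-\omega_m)$ in (iii). Since $\phi$ is integrable, the images of these forms under $K_j$ tend to zero locally uniformly on $V\setminus D$. Letting $m\to\infty$, we obtain the continuity of $K_j\omega$ and the identities (ii) and (iii).

Finally, in the situation of (iv), we apply (ii) to $\db\omega$ and find
\[
\partial\db K_j\omega=\partial\omega+K_j\partial\db\omega .
\]
Together with (i)--(iii), this proves (iv).
\end{proof}

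\runin{Smoothing.} The next lemma follows de Rham's method of regularizing in one chart after another \cite[\S15]{dR}. We use a homotopy for $\db$ that anticommutes with $\partial$.

\begin{lemma}\label{lem:smooth}
Let $W\subset\C^n$ be open and let $\varepsilon:W\to\R_{>0}$ be continuous. Let $u$ be a continuous form of type $(p,q)$ on $W$ such that $\partial u$ is continuous and $\db u$ is smooth. Then there is a smooth form $u'$ of type $(p,q)$ on $W$ such that, for the Euclidean norm,
\[
\db u'=\db u,\qquad |u'-u|+|\partial u'-\partial u|\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $E$ be the standard fundamental solution of $\sum_j\partial^2/\partial z_j\partial\bar z_j$. Let $k_j$ be the product of $\partial E/\partial z_j$ with a fixed test function equal to $1$ near $0$. Each $k_j$ is integrable, has compact support and is smooth off the origin. Moreover
\[
\sum_j\frac{\partial k_j}{\partial\bar z_j}=\delta_0-\varphi,
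\]
where $\varphi$ is a test function, necessarily of integral $1$. For $t>0$ put $k_j^t(z)=t^{1-2n}k_j(z/t)$ and $\varphi^t(z)=t^{-2n}\varphi(z/t)$. For a current $\alpha$ with compact support put
\[
A_t\alpha=\sum_jk_j^t*\bigl(\iota_{\partial/\partial\bar z_j}\alpha\bigr).
\]
As in the previous proof,
\[
\db A_t\alpha+A_t\db\alpha=\alpha-\varphi^t*\alpha,\qquad
\partial A_t\alpha+A_t\partial\alpha=0 .
\]
The operator $A_t$ has norm $O(t)$ for the supremum norm, and $A_t\alpha$ is smooth on every open set on which $\alpha$ is smooth.

Let $\chi$ be a test function on $W$ and put $\alpha=\chi u$. The forms $\alpha$, $\partial\alpha$, $\db\alpha$ and $\partial\db\alpha$ are continuous. Put $Ru=u-\db A_t\alpha$. Then $\db Ru=\db u$ and
\begin{align*}
Ru-u&=(\varphi^t*\alpha-\alpha)+A_t\db\alpha,\\
\partial Ru-\partial u&=(\varphi^t*\partial\alpha-\partial\alpha)-A_t\partial\db\alpha .
\end{align*}
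Both differences are continuous and tend uniformly to zero with $t$. Their supports lie within $O(t)$ of the support of $\chi$. The first formula shows that $Ru$ is smooth on every open set on which $u$ is smooth. It is also smooth in the interior of $\{\chi=1\}$, because there $u-\alpha=0$ and $\db\alpha=\db u$.

Choose test functions $\chi_1,\chi_2,\dots$ such that the interiors of the sets $\{\chi_i=1\}$ cover $W$, and such that their supports have compact neighbourhoods $Q_i\subset W$ forming a locally finite family. Apply the construction successively with $\chi_1,\chi_2,\dots$. At the $i$-th step, take $t$ so small that the two differences are supported in $Q_i$ and the sum of their norms is at most $2^{-i}\varepsilon$. The resulting sequence of forms is locally stationary, and its limit is the required form $u'$.
\end{proof}

\subsection{The Dolbeault lemma and its consequences}
\

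\runin{The local statement.} We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $p$, the sequence of sheaves
\[
0\longrightarrow\Omega^p_X(\log D_1)\longrightarrow\mathscr P^{p,0}
\overset{\db}{\longrightarrow}\mathscr P^{p,1}
\overset{\db}{\longrightarrow}\cdots
\overset{\db}{\longrightarrow}\mathscr P^{p,n}\longrightarrow0
\]
is exact. More precisely, let $\omega\in\mathscr P^{p,q}_x$, $q\ge1$, be $\db$-closed, and assume that $\omega$ and $\partial\omega$ have order $N$ at $x$. Then $\omega=\db u$ for some $u\in\mathscr P^{p,q-1}_x$ such that $u$ and $\partial u$ have order $N+1$ at $x$.
\end{theorem}

\begin{proof}
The sections of $\Omega^p_X(\log D_1)$ are mixed forms. Conversely, let $\sum f_I\eta_I$ be a $\db$-closed mixed form of type $(p,0)$ on an adapted polydisc. Each $f_I$ is holomorphic off $D$. For $j\in I_1\cup I_2$, the growth condition shows that $z_jf_I\to0$ when $z_j\to0$ with the other variables fixed. Hence the Laurent series of $f_I$ has no negative powers, and $f_I$ is holomorphic on the polydisc. This proves exactness at $\mathscr P^{p,0}$.

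Now let $q\ge1$. Choose an adapted polydisc $V$ centred at $x$ such that $\omega\in\mathcal P_{\bN}(V)$, with $\bN=(N,\dots,N)$. Put $\bN_j=\bN+e_1+\dots+e_j$ and $\omega_0=\omega$. Shrinking $V$ at each step, we construct forms $u_j,\omega_j\in\mathcal P_{\bN_j}(V)$ such that
\[
\omega_j=\omega_{j-1}-\db u_j
\]
and such that $\omega_j$ involves none of $\bar\eta_1,\dots,\bar\eta_j$.

Suppose that $\omega_{j-1}$ has been constructed. It is $\db$-closed. Let $\chi_j(z_j)$ be a test function on $\{|z_j|<\rho_j\}$ that equals $1$ near $0$, and put
\[
u_j=K_j(\chi_j\omega_{j-1}),\qquad
\omega_j=K_j(\db\chi_j\wedge\omega_{j-1}).
\]
By proposition \ref{prop:K}, both forms lie in $\mathcal P_{\bN_j}(V)$, and $\db u_j=\chi_j\omega_{j-1}-\omega_j$. We shrink $V$ so that $\chi_j=1$ on it. The operator $K_j$ removes $\bar\eta_j$ and introduces no new differential, so $\omega_j$ has the required form.

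The form $\omega_n$ has type $(p,q)$ with $q\ge1$ and involves no $\bar\eta_j$. Hence it vanishes. Therefore
\[
\omega=\db v,\qquad v=u_1+\dots+u_n\in\mathcal P_{(N+1,\dots,N+1)}(V).
\]
We apply lemma \ref{lem:smooth} to $v$ on $W=V\setminus D$, choosing $\varepsilon$ so that $|\alpha|\le\varepsilon$ implies $|\alpha|_\theta\le1$. We obtain a smooth form $u$ with $\db u=\omega$, such that $u$ and $\partial u$ have order $N+1$. Since $\partial\db u=\partial\omega$, the form $u$ is mixed.
\end{proof}

\begin{remark}
The exponent $N+1$ is optimal. Let $X$ be a disc and $D=\{0\}$, with either kind of growth, and let $\omega=\db(w^{N+1})$. By \eqref{eq:dw}, both $\omega$ and $\partial\omega$ have order $N$. A primitive of finite order differs from $w^{N+1}$ by a function that is holomorphic at $0$, so it does not have order $N$.

For the same reason, the closed form $d\log\log(1/|z|)$, which has Poincar\'e growth, has no bounded primitive. Thus the Poincar\'e lemma fails for the good forms of \cite{Mum}, and it is essential to allow all exponents.
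\end{remark}

\runin{Deligne complexes.} We recall what we need from \cite{BDB} and \cite[\S5]{BKK}. Let $A$ be a Dolbeault complex, that is, a bigraded complex with a real structure as above, and let $F$ be its Hodge filtration. The associated Deligne complex $\cD^*(A,p)$ is an exact functor of $A$. It is naturally homotopy equivalent to the simple complex of
\[
(2\pi i)^pA_\R\oplus F^pA\longrightarrow A .
\]
In degree $2p-1$ it consists of the elements of $(2\pi i)^{p-1}A_\R$ of type $(p-1,p-1)$. The differential in this degree is $-2\partial\db$, and the boundaries are the elements of $\operatorname{Im}\partial+\operatorname{Im}\db$. The cycles of degree $2p$ are the closed elements of $(2\pi i)^pA_\R$ of type $(p,p)$.

A morphism of bounded Dolbeault complexes that is bijective on $\db$-cohomology is a quasi-isomorphism on each $F^p$ and on the real subcomplexes. It therefore induces a quasi-isomorphism of Deligne complexes.

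Let $\mathscr E^*_X(\log D_1)\subset\mathscr P^*$ be the algebra generated over the smooth forms by $\log|z_j|$, $dz_j/z_j$ and $d\bar z_j/\bar z_j$ for $j\in I_1$. By \cite{Blog}, its forms of type $(p,*)$ are a fine resolution of $\Omega^p_X(\log D_1)$. We denote by $E^*_X(\log D_1)$ and $P^*(X)$ the global sections of $\mathscr E^*_X(\log D_1)$ and $\mathscr P^*$.

\begin{corollary}\label{cor:global}
The inclusion $E^*_X(\log D_1)\to P^*(X)$ is bijective on $\db$-cohomology and induces quasi-isomorphisms of Deligne complexes. If $X$ is projective, then $P^*(X)$ computes $H^*(X\setminus D_1,\C)$ with its real structure and its Hodge filtration, and
\[
H^m\bigl(\cD^*(P(X),p)\bigr)=H^m_{\cD}(X\setminus D_1,\R(p)).
\]
\end{corollary}

\begin{proof}
By theorem \ref{thm:main}, the inclusion comes from morphisms between fine resolutions of the sheaves $\Omega^p_X(\log D_1)$. This gives the first assertion. The others hold for $E^*_X(\log D_1)$ by \cite{Blog} and \cite{BDB}.
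\end{proof}

\runin{Regularity of currents.} For a complex $C$ we write $\widetilde C^m=C^m/dC^{m-1}$, and we denote by $\Zc C^m$ the group of cycles of degree $m$.

\begin{lemma}\label{lem:alg}
If an inclusion of complexes $C\subset C'$ is a quasi-isomorphism, then the sequence
\[
0\longrightarrow\widetilde C^{\,m}\longrightarrow\widetilde{C'}{}^{m}
\overset{d}{\longrightarrow}\Zc C'^{\,m+1}/\Zc C^{m+1}\longrightarrow0
\]
is exact.
\end{lemma}

\begin{proof}
An element of $C^m$ that bounds in $C'$ is a cycle, so it bounds in $C$. This is the injectivity. The quotient $Q=C'/C$ is acyclic, so $d$ identifies the cokernel $\widetilde Q^m$ with $\Zc Q^{m+1}$. Every cycle of $Q$ is a boundary, and therefore lifts to a cycle of $C'$. Hence $\Zc Q^{m+1}=\Zc C'^{\,m+1}/\Zc C^{m+1}$.
\end{proof}

Assume now that $D_1=\emptyset$. A form $\omega$ with log-log growth is locally integrable by lemma \ref{lem:est}, so it defines a current $[\omega]$ on $X$. As observed in \cite{Mum} and \cite{BKK}, there are no residues: on pre-log-log forms, $\omega\mapsto[\omega]$ commutes with $\partial$ and $\db$. To see this, multiply $\omega$ by $\prod_j\chi(w_j-m)$ as in the proof of proposition \ref{prop:K}, and let $m\to\infty$, using \eqref{eq:dw} and dominated convergence. We obtain inclusions of Dolbeault complexes
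\begin{equation}\label{eq:incl}
E^*(X)\subset P^*(X)\subset {}'E^*(X),
\end{equation}
where $E^*(X)$ denotes the smooth forms and ${}'E^*(X)$ the currents.

\begin{corollary}\label{cor:reg}
Both inclusions in \eqref{eq:incl} induce quasi-isomorphisms of Deligne complexes. In particular, let $T$ be a current of type $(p-1,p-1)$ such that $\partial\db T=[\omega]$ for a form $\omega$ with log-log growth. Then there are a pre-log-log form $g$ and currents $S_1,S_2$ with
\[
T=[g]+\partial S_1+\db S_2 .
\]
The form $g$ is unique modulo $\partial P^{p-2,p-1}(X)+\db P^{p-1,p-2}(X)$.
\end{corollary}

\begin{proof}
The first assertion follows from corollary \ref{cor:global} and the Dolbeault lemma for currents. The form $\omega$ is annihilated by $\partial$ and $\db$ on $X\setminus D$, so it is pre-log-log. Apply lemma \ref{lem:alg}, in degree $2p-1$, to the real and imaginary parts of $T$.
\end{proof}

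\section{Arithmetic Chow groups}

\subsection{Weak purity}
\

\runin{Complexes on the Zariski site.} Let $X$ be a smooth quasi-projective complex variety and $D$ a normal crossing divisor. From now on we assume that the components of $D$ are smooth, so that resolution of singularities provides the compactifications used below.

For a Zariski open subset $U\subset X$, consider the smooth projective compactifications $\overline U$ such that $B=\overline U\setminus U$ and the closure $\overline D$ of $D\cap U$ together form a divisor with simple normal crossings. Let $E_\pre^*(U)$ be the direct limit, over these compactifications, of the complexes of mixed forms for $(D_1,D_2)=(B,\overline D)$. In the same way, the complexes $E^*_{\overline U}(\log B)$ and the complexes of log and log-log forms of \cite{BKK2} give subcomplexes
\[
E^*_{\log}(U)\subset E^*_{\llog}(U)\subset E^*_\pre(U).
\]
Arithmetic Chow groups are defined in terms of the associated Zariski sheaves. We first check that sheafification changes nothing.

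\begin{lemma}\label{lem:sheaf}
The presheaves $E^*_{\log}$, $E^*_{\llog}$ and $E^*_\pre$ are sheaves.
\end{lemma}

\begin{proof}
The proof is the same in the three cases. We may assume that $U$ is connected and is covered by finitely many non-empty open subsets $U_i$. Let $\omega$ be a form whose restriction to each $U_i$ is mixed on a compactification $\overline U_i$. We have to find a compactification of $U$ on which $\omega$ is mixed.

Start with any $\overline U$, and let $Y_i$ be the closure of $U\setminus U_i$. After blowing up the sum of the ideals of the $Y_i$ and resolving, we may assume that $\bigcap_iY_i=\emptyset$. The open sets $W_i=\overline U\setminus Y_i$ then cover $\overline U$, and $W_i\cap U=U_i$.

The rational map from $W_i$ to $\overline U_i$ becomes a morphism after blowing up an ideal that is trivial on $U_i$. Extend this ideal to an ideal on $\overline U$ that is trivial on $U$. Blowing up the product of these ideals and resolving again, we obtain morphisms $W_i\to\overline U_i$ that are the identity on $U_i$. By pull-back, $\omega$ is mixed on every $W_i$, and hence on $\overline U$.
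\end{proof}

We denote the three Deligne complexes by $\cD_{\log}$, $\cD_{\llog}$ and $\cD_\pre$. When $(X,D)$ is defined over $\R$, the same symbols denote the subcomplexes fixed by the anti-linear involution. Taking fixed elements is exact, so the next result holds in both settings.

\begin{theorem}\label{thm:purity}
For every Zariski open subset $U\subset X$ and every $p$, the inclusions
\[
\cD^*_{\log}(U,p)\subset\cD^*_{\llog}(U,p)\subset\cD^*_\pre(U,p)
\]
are quasi-isomorphisms. Consequently, for every Zariski closed subset $Y\subset X$,
\[
H^m_{\cD_\pre,Y}(X,p)=H^m_{\cD,Y}(X,\R(p)).
\]
In particular $\cD_\pre$ satisfies weak purity: these groups vanish if $Y$ has codimension at least $p$ and $m<2p$.
\end{theorem}

\begin{proof}
The first inclusion is a quasi-isomorphism by \cite[\S2]{BKK2}. The composite is one by corollary \ref{cor:global}, lemma \ref{lem:sheaf} and the exactness of direct limits. Cohomology with supports in $Y$ is the cohomology of the simple complex of the restriction from $X$ to $X\setminus Y$, so the second assertion follows. The last one is the corresponding property of Deligne--Beilinson cohomology \cite[\S5]{BKK}.
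\end{proof}

\subsection{Comparison of arithmetic Chow groups}
\

\runin{Contravariant groups.} By an arithmetic variety we mean a regular integral scheme $\cX$ that is flat and quasi-projective over $\mathbb Z$. We put $X=\cX(\C)$, and we fix a divisor $D$ as above, stable under complex conjugation.

For each of the three complexes $\cC$ just considered, \cite[\S4]{BKK} defines groups $\cha^p(\cX,\cC)$ and a curvature map
\[
\omega:\cha^p(\cX,\cC)\longrightarrow\Zc\cC^{2p}(X,p).
\]
If $X$ is projective, then $\cha^p(\cX,\cD_{\log})$ is the group of Gillet and Soul\'e \cite{GS}. We use the following part of \cite[Theorem 4.13]{BKK}. If $\cC$ satisfies weak purity, there is an exact sequence, natural in $\cC$,
\begin{equation}\label{eq:seq}
\CH^{p-1,p}(\cX)\overset{\rho}{\longrightarrow}\widetilde\cC^{2p-1}(X,p)
\overset{\amap}{\longrightarrow}\cha^p(\cX,\cC)\longrightarrow\CH^p(\cX)\longrightarrow0 .
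\end{equation}
Here $\rho$ is the regulator on classes of $K_1$-chains, and $\omega\circ\amap$ is, up to sign, the differential of $\cC$.

\begin{theorem}\label{thm:chow}
The sequence \eqref{eq:seq} is exact for $\cC=\cD_\pre$. Moreover, for $\cC=\cD_{\log}$ and for $\cC=\cD_{\llog}$, there is an exact sequence
\[
0\longrightarrow\cha^p(\cX,\cC)\longrightarrow\cha^p(\cX,\cD_\pre)
\overset{\omega}{\longrightarrow}
\frac{\Zc\cD^{2p}_\pre(X,p)}{\Zc\cC^{2p}(X,p)}\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
The first assertion follows from theorem \ref{thm:purity}. By the same theorem and lemma \ref{lem:alg}, the map $\widetilde\cC^{2p-1}(X,p)\to\widetilde\cD_\pre^{2p-1}(X,p)$ is injective, and the differential identifies its cokernel with the quotient in the statement. This map commutes with $\rho$. It therefore remains injective, with the same cokernel, after dividing both sides by the image of $\rho$. The result follows by applying the snake lemma to the two sequences \eqref{eq:seq}.
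\end{proof}

\runin{Covariant groups.} Assume from now on that $X$ is projective. We denote by $\cha^p(\cX,\cD_\cur)$ the covariant arithmetic Chow groups of \cite[\S6]{BKK}, graded by codimension. The curvature of a class in these groups is a closed current that need not be smooth.

We use the following results of Burgos Gil \cite[\S3.2]{Bsemi}. The covariant groups receive a map from $\cha^p(\cX,\cD_{\log})$. They fit in a compatible exact sequence \eqref{eq:seq}, in which $\cC^*(X,p)$ is the Deligne complex of the currents on $X$. They have direct images for all proper morphisms, and these commute with the curvature. They also agree with the groups of Kawaguchi and Moriwaki \cite{KM}.

\begin{theorem}\label{thm:embed}
There is a unique homomorphism
\[
\kappa:\cha^p(\cX,\cD_\pre)\longrightarrow\cha^p(\cX,\cD_\cur)
\]
that is compatible with the maps from $\cha^p(\cX,\cD_{\log})$ and satisfies $\kappa(\amap(g))=\amap([g])$. It is injective. Its image consists of the classes whose curvature is the current associated with a form of log-log growth along $D$.
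\end{theorem}

\begin{proof}
By the two sequences \eqref{eq:seq}, the group $\cha^p(\cX,\cD_\pre)$ is the amalgamated sum of $\cha^p(\cX,\cD_{\log})$ and $\widetilde\cD_\pre^{2p-1}(X,p)$ over $\widetilde\cD_{\log}^{2p-1}(X,p)$. This gives the existence and uniqueness of $\kappa$. It also shows that $\kappa$ is compatible with the sequences \eqref{eq:seq} and with the curvature.

By corollary \ref{cor:reg}, the complex $\cD^*_\pre(X,p)$ embeds quasi-isomorphically in the Deligne complex of currents. The proof of theorem \ref{thm:chow} now shows that $\kappa$ is injective, and that its image consists of the classes with curvature in $\Zc\cD_\pre^{2p}(X,p)$. A closed form of type $(p,p)$ with log-log growth is annihilated by $\partial$ and $\db$, and is therefore pre-log-log. This gives the stated description.
\end{proof}

Thus a cycle together with a current defines a unique pre-log-log class as soon as its curvature has log-log growth. No estimate on the current itself is needed.

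\runin{Direct images.} Let $f:\cX\to\cY$ be a proper morphism of arithmetic varieties with $X$ and $Y$ projective. Let $D_X$ and $D_Y$ be divisors as above, with $D_X=f^{-1}(D_Y)$ as sets. We call $f$ \emph{monomial} if, around every point of $X$ and its image, there are adapted coordinates $(z_j)$ and $(t_a)$ in which
\[
f^*t_a=\prod_{j\in S_a}z_j^{m_j},\qquad m_j\ge1 .
\]
Here the sets $S_a$ are required to be non-empty and pairwise disjoint, and $f^*t_a$ is required to be one of the $z_j$ when $t_a$ is not an equation of a component of $D_Y$. A morphism whose complex fibre is semistable is monomial.

\begin{corollary}\label{cor:push}
If $f$ is monomial, of relative dimension $d$, then the direct image of covariant groups restricts to a homomorphism
\[
f_*:\cha^p(\cX,\cD_\pre)\longrightarrow\cha^{p-d}(\cY,\cD_\pre).
\]
\end{corollary}

\begin{proof}
Let $\alpha$ be a form on $X$ with log-log growth. The map $f$ is a proper submersion over $Y\setminus D_Y$, so the fibre integral $\int_f\alpha$ is smooth there. By Fubini's theorem, it represents $f_*[\alpha]$ up to the normalizing power of $2\pi i$. By theorem \ref{thm:embed}, it suffices to show that $\int_f\alpha$ has log-log growth.

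Using a partition of unity, we may assume that $\alpha$ is supported in one of the above charts. We mark the objects on $Y$ with a prime. Divide the chart into finitely many regions, on each of which the maximum of $L_j$ over $j\in S_a$ is attained at a fixed index $j(a)$. Let $J$ be the set of the $d$ remaining indices.

If $t_a$ defines a component of $D_Y$, then $f^*L'_a=\sum_{j\in S_a}m_jL_j$ is comparable to $L_{j(a)}$ on such a region. Hence the expression
\[
\theta_{j(a)}=\frac1{m_{j(a)}L_{j(a)}}
\Bigl(f^*(L'_a\theta'_a)-\sum_{j\in S_a\cap J}m_jL_j\theta_j\Bigr)
\]
has bounded coefficients. For the other indices $a$ we have $\theta_{j(a)}=f^*\theta_a'$. Therefore, in the basis formed from the $f^*\theta'_a$, the $\theta_j$ with $j\in J$ and their conjugates, the coefficients of $\alpha$ are
\[
O\Bigl((f^*w')^N\prod_{j\in J}w_j^N\Bigr)
\]
for some $N$.

The coordinates $(z_j)_{j\in J}$ map the part of each fibre lying in the chart to a polydisc, with degree at most $\prod_am_{j(a)}$. On that polydisc, $\prod_{j\in J}w_j^N\,\theta_j\wedge\bar\theta_j$ is integrable by lemma \ref{lem:est}. Hence $|\int_f\alpha|_{\theta'}=O(w'^N)$.
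\end{proof}

\end{document}
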